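\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\titleformat{\section}{\normalfont\large\bfseries\centering}{\thesection.}{0.35em}{}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Xb}{\overline X}
\newcommand{\Gmod}{\Gamma_{\SL_2}(3)}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
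\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{Rational curves on compactified Picard modular varieties:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Memariansorkhabi and Yeung recently showed that, in each dimension $n\geq2$, infinitely many commensurability classes contain a Picard modular variety whose smooth toroidal compactification carries a smooth rational curve of canonical degree $n-3$ through the interior. We give a short proof of their theorem in its full form. The curve is embedded by the Cauchy--Schwarz inequality, its degree is read from a change of coordinates, and the varieties are told apart by the trace of one matrix. Neither singular Hermitian metrics nor Zariski density is needed.

The proof works over every imaginary quadratic field. It also shows that the curve has normal bundle $\OO_{\PP^1}(-1)^{\oplus(n-1)}$.
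\end{abstract}

\section*{Introduction}

The quotient $X$ of the ball $\B^n$ by a neat nonuniform lattice has a smooth projective toroidal compactification $\Xb$, obtained by adding a disjoint union $D$ of abelian varieties. How much of the hyperbolicity of $X$ survives on $\Xb$ depends on the dimension.

For $n=2$, Hirzebruch's examples \cite{Hir} show that $\Xb$ can contain $(-1)$-curves. For $n\geq3$, the bundle $K_{\Xb}$ is nef by a theorem of Di Cerbo and Di Cerbo \cite{DD}. Bakker and Tsimerman \cite{BT} proved that it is ample when $n\geq6$, and Memariansorkhabi and Yeung \cite[Theorem~1]{MY} lowered this bound to $n\geq4$. They also showed that it cannot be lowered again:

\begin{maintheorem}[{\cite[Theorem~2]{MY}}]\label{thm:three}
Infinitely many commensurability classes contain a noncompact Picard modular threefold $X$ such that $\Xb$ is smooth and carries a smooth rational curve $C\not\subset D$ with $K_{\Xb}\cdot C=0$. For these threefolds $K_{\Xb}$ is not ample.
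\end{maintheorem}

This is one case of the main result of their paper, which is independent of the ampleness theorem and is the subject of this note:

\begin{maintheorem}[{\cite[Theorem~3]{MY}}]\label{thm:main}
Let $n\geq2$. There is an infinite family of noncompact $n$-dimensional Picard modular varieties, no two of them commensurable, such that for each member $X$ the toroidal compactification $\Xb$ is smooth and contains a smooth rational curve $C\not\subset D$ with the following properties:
\begin{enumerate}
\item[\textup{(i)}] $C\cap X$ is totally geodesic;
\item[\textup{(ii)}] $C$ is transverse to $D$, and $C\cap D$ consists of four points, no two on the same component of $D$;
\item[\textup{(iii)}] $K_{\Xb}\cdot C=n-3$.
\end{enumerate}
\end{maintheorem}

In \cite{MY}, the variety $X$ has level $3$ over $\Q(\sqrt{-p})$ for a prime $p\equiv1\pmod{12}$, and $C$ is the modular curve $X(3)$. The open curve is shown to be embedded by determining its stabilizer and then using an involution. Its degree comes from Mumford's good metrics \cite{Mum}, Chern--Weil theory and Gauss--Bonnet. Noncommensurability comes from the Borel density theorem, through the $\Q$-algebras spanned by finite-index subgroups.

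We keep these examples and replace each of the three arguments by a few lines of linear algebra or calculus. The condition on the field then disappears, and examples occur in every commensurability class of Picard modular varieties (Remark~\ref{rem:all}).

\subsection*{Strategy of proof}

The curve is the image of the disc orthogonal to the basis vectors $e_3,\dots,e_{n+1}$. If $\gamma\equiv I\pmod 3$ identifies two points of this disc, then $e_j$ and $\gamma e_j$ lie in a common definite subspace. They are too close there to be distinct and congruent modulo $3$. This gives the stabilizer and the injectivity at once.

A matrix in $\SL_2(\Z)$ multiplies the conormal directions of the disc by $(c\tau+d)^{-1}$ and the cotangent direction by $(c\tau+d)^{-2}$. So the conormal bundle of $C$ is a sum of $n-1$ square roots of $K_C+D|_C$, which has degree $2$. Hence
\[
K_{\Xb}\cdot C=-2+(n-1).
\]
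Finally, we write down two unipotent matrices $U,V$ such that $\tr(V^kU^k)$ generates the defining field for every $k\geq1$.

The Hermitian plane, the level, the identification of the group of the plane with $\SL_2(\Z)$, and the method used at the cusps are due to \cite{MY}. The three replacements adapt classical ideas. The first is the estimate behind Minkowski's lemma on congruence subgroups \cite{Min}; the use of congruences to embed geodesic cycles goes back to Millson \cite{Mil}. The second is a direct verification, for this curve, of the relative proportionality principle \cite[\S B.3]{BHH}, \cite{MVZ}. The third is suggested by the invariant trace field of Reid \cite{Rei}, which McReynolds extended to unitary groups; see \cite[\S2]{Gen}. No result from these last six references is assumed.

\subsection*{Organization of the paper}

Section~\ref{sec:lattice} embeds the open modular curve, Section~\ref{sec:cusps} adds the cusps, and Section~\ref{sec:degree} computes the normal bundle. Section~\ref{sec:trace} separates the commensurability classes and concludes the proofs of both theorems.

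\section*{Notation and conventions}

Throughout, $n\geq2$, $m$ is a squarefree positive integer, $\delta=i\sqrt m$ and $F=\Q(\delta)$. The ring of integers $\OO_F$ satisfies $\OO_F\cap\R=\Z$, and its nonzero elements have absolute value at least $1$. We write $e_j$ for the standard basis vectors, $E_{jk}$ for the matrix units and $\HH$ for the upper half-plane.

A Hermitian matrix $H$ over $F$ of signature $(1,n)$ defines the form $\langle v,w\rangle=w^*Hv$, the ball $\B_H\subset\PP^n$ of positive lines, and the group $\SU(H,\OO_F)$ of matrices in $\SL_{n+1}(\OO_F)$ preserving the form. Two quotients $\Gamma\backslash\B_H$ and $\Gamma'\backslash\B_{H'}$ are \emph{commensurable} if, for some $T\in\GL_{n+1}(\C)$ taking $\B_H$ to $\B_{H'}$, the images of $T\Gamma T^{-1}$ and $\Gamma'$ in $\PGL_{n+1}(\C)$ share a subgroup of finite index. The \emph{Picard modular varieties} are the quotients commensurable with some $\SU(H,\OO_F)\backslash\B_H$. A matrix group is \emph{neat} if the eigenvalues of each element generate a torsion-free subgroup of $\C^\times$.

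We use two standard facts.

\begin{enumerate}
\item[(A)] Suppose that $H$ is isotropic over $F$ and that $\Gamma\subset\SU(H,\OO_F)$ is neat of finite index. Then $\Gamma$ acts freely on $\B_H$, the quotient $X$ is noncompact of finite volume, and $\Xb$ is smooth and projective. The components of $D=\Xb\setminus X$ are disjoint and correspond bijectively to the $\Gamma$-orbits of isotropic lines in $F^{n+1}$. See \cite{BHC,AMRT,Mok}. The charts defining $\Xb$ are recalled in Section~\ref{sec:cusps}.

\item[(B)] Let $\Gmod\subset\SL_2(\Z)$ be the principal congruence subgroup of level $3$. It acts freely on $\HH$. The compactification $X(3)$ of $Y(3)=\Gmod\backslash\HH$ is isomorphic to $\PP^1$ and has four cusps, represented by $\infty,0,1,-1$. For $g\in\SL_2(\Z)$, the function $g\tau\mapsto e^{2\pi i\tau/3}$ is a local coordinate at the cusp $g\infty$. See \cite[\S\S2.4, 3.8, 3.9]{DS}.
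\end{enumerate}

\section{The lattices and the open curve}\label{sec:lattice}

In this section we define $X$ and embed $Y(3)$ in it. Choose positive integers $a_3,\dots,a_{n+1}$; for Theorem~\ref{thm:main} they may all be $1$. Put
\begin{equation}\label{eq:form}
J=\begin{pmatrix}0&\delta\\-\delta&0\end{pmatrix},\qquad
H=J\oplus\diag(-a_3,\dots,-a_{n+1}),
\end{equation}
and
\[
\Gamma=\{\gamma\in\SU(H,\OO_F):\gamma\equiv I\pmod{3\OO_F}\}.
\]
The form has signature $(1,n)$, the vector $e_1$ is isotropic, and $\Gamma$ is normal of finite index in $\SU(H,\OO_F)$.

The group $\Gamma$ is neat, for the usual reason. Let $\overline\Z$ be the ring of algebraic integers. For $\gamma\in\Gamma$, the eigenvalues of $\gamma^{\pm1}$ lie in the multiplicatively closed set $1+3\overline\Z$. If $\alpha\in\overline\Z$ and $1+3\alpha$ is a root of unity, then all conjugates of $\alpha$ have absolute value at most $2/3$, so $\alpha=0$. Thus (A) applies to $X=\Gamma\backslash\B_H$. Let $\rho\colon\B_H\to X$ be the covering map.

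Each positive line contains a unique vector $(\tau,1,\xi_3,\dots,\xi_{n+1})$. In these coordinates
\begin{equation}\label{eq:siegel}
\B_H=\Bigl\{(\tau,\xi):2\sqrt m\,\im\tau-\sum_j a_j|\xi_j|^2>0\Bigr\}.
\end{equation}
The disc $\HH\times\{0\}$ is totally geodesic, being the fixed set of the isometry $(\tau,\xi)\mapsto(\tau,-\xi)$. Every $2\times2$ matrix $M$ satisfies $M^tJM=(\det M)J$. Hence, for $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, the matrix $\widehat M=\diag(M,I_{n-1})$ lies in $\SU(H,\OO_F)$. It acts by
\begin{equation}\label{eq:action}
\widehat M(\tau,\xi)=\Bigl(\frac{a\tau+b}{c\tau+d},\ \frac{\xi}{c\tau+d}\Bigr),
\end{equation}
and it belongs to $\Gamma$ when $M\in\Gmod$. So $\tau\mapsto\rho(\tau,0)$ induces a totally geodesic holomorphic immersion $f\colon Y(3)\to X$.

\begin{lemma}\label{lem:CS}
If $\gamma\in\Gamma$ sends some point of $\HH\times\{0\}$ into $\HH\times\{0\}$, then $\gamma=\widehat M$ with $M\in\Gmod$. In particular, $f$ is injective.
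\end{lemma}

\begin{proof}
Suppose that the positive lines $x$ and $y=\gamma x$ lie in $\HH\times\{0\}$, and let $j\geq3$. Since $e_j$ is orthogonal to $x$ and $y$, both $e_j$ and $\gamma e_j$ lie in $y^\perp$, where $-\langle\ ,\ \rangle$ is positive definite. For this inner product both vectors have squared length $a_j$, and $-\langle\gamma e_j,e_j\rangle=a_j\gamma_{jj}$. The Cauchy--Schwarz inequality gives $|\gamma_{jj}|\leq1$. Then $\gamma_{jj}-1$ is an element of $3\OO_F$ of absolute value at most $2$, so $\gamma_{jj}=1$. Hence $\gamma e_j-e_j$ has squared length $0$, that is, $\gamma e_j=e_j$.

It follows that $\gamma$ preserves the orthogonal complement $\C e_1+\C e_2$ of these vectors, so $\gamma=\diag(M,I_{n-1})$ with $\det M=1$. From $M^*JM=J=M^tJM$ we see that $M$ is real. Therefore $M\in\Gmod$.
\end{proof}

\section{Extension across the cusps}\label{sec:cusps}

We first recall the boundary charts of $\Xb$; see \cite{Mok} or \cite[\S2]{BT}. Let $h\in\SU(H,\OO_F)$. The vertical translations at the isotropic line $Fhe_1$ are the matrices $h(I+tE_{12})h^{-1}$ with $t\in\R$. Suppose that those in $\Gamma$ are given by $t\in w\Z$, where $w>0$, and set $q=e^{2\pi i\tau/w}$. Then
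\[
(q,\xi)\longmapsto\rho\bigl(h(\tau,\xi)\bigr)
\]
extends to a biholomorphism from a neighborhood of $0\in\C^n$ onto an open subset of $\Xb$. In this chart $D$ is the locus $q=0$, which lies in the component attached to $Fhe_1$.

For our lattice $w=3$ for every $h$, because $h$ normalizes $\Gamma$ and $3\OO_F\cap\R=3\Z$.

\begin{proposition}\label{prop:embedding}
The map $f$ extends to a closed embedding $X(3)\to\Xb$. Its image $C$ satisfies \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $g\in\SL_2(\Z)$. Use the coordinate $q=e^{2\pi i\tau/3}$ of (B) at the cusp $g\infty$, and the chart above with $h=\widehat g$. Since $\rho(g\tau,0)=\rho(\widehat g(\tau,0))$, the map $f$ reads
\[
q\longmapsto(q,0).
\]
So it extends over the cusp as an immersion transverse to $D$.

The four cusps land on the components attached to the vectors $e_1$, $e_2$, $e_1+e_2$ and $-e_1+e_2$. If two of these vectors $v\neq v'$ gave the same component, we would have $\gamma v\wedge v'=0$ for some $\gamma\in\Gamma$, and so $v\wedge v'\equiv0\pmod{3\OO_F}$. But $v\wedge v'$ is $\pm e_1\wedge e_2$ or $\pm2e_1\wedge e_2$. The four components are therefore distinct. With Lemma~\ref{lem:CS}, this shows that the extended map is an injective immersion of a compact curve, hence a closed embedding.
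\end{proof}

\section{The normal bundle and the canonical degree}\label{sec:degree}

Let $N$ be the normal bundle of $C\simeq\PP^1$ in $\Xb$, and let $S=C\cap D$, a reduced divisor of degree $4$ on $C$.

\begin{proposition}\label{prop:degree}
We have $N\simeq\OO_{\PP^1}(-1)^{\oplus(n-1)}$ and $K_{\Xb}\cdot C=n-3$.
\end{proposition}

\begin{proof}
Cover $C$ by the four cusp charts $(q,\xi)$ just used and by interior charts $(\tau,\xi)$, the local inverses of $\rho$ at points of $\HH\times\{0\}$. Shrink them so that $C=\{\xi=0\}$ in each. In every chart, $d\xi_3,\dots,d\xi_{n+1}$ is a frame of $N^*$, and $d\tau$ is a frame of $K_C(S)$. At a cusp the latter holds because $d\tau=\frac{3}{2\pi i}\frac{dq}{q}$.

Distinct charts overlap only inside $X$. There each is a local inverse of some $\rho\circ\widehat g$ with $g\in\SL_2(\Z)$, once a branch of $\tau$ is chosen in the cusp charts. By Lemma~\ref{lem:CS}, two such charts differ near a point of $C$ by a map $\widehat M$ with $M\in\SL_2(\Z)$. Differentiating \eqref{eq:action} along $\xi=0$ gives
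\[
d\xi_j'=(c\tau+d)^{-1}\,d\xi_j,\qquad d\tau'=(c\tau+d)^{-2}\,d\tau.
\]
By the first formula, the local sections $d\xi_j$ span a line bundle $L_j$ on $C$, and $N^*=L_3\oplus\dots\oplus L_{n+1}$. By the second, $L_j^{\otimes2}$ and $K_C(S)$ have the same transition functions. Thus $2\deg L_j=-2+4$, and $L_j\simeq\OO_{\PP^1}(1)$. Adjunction gives
\[
K_{\Xb}\cdot C=\deg K_C+\deg N^*=-2+(n-1)=n-3.\qedhere
\]
\end{proof}

\section{One trace and the main result}\label{sec:trace}

It remains to vary the field. Let $X'=\Gamma'\backslash\B_{H'}$ be constructed in the same way and in the same dimension over an imaginary quadratic field $F'$.

\begin{proposition}\label{prop:trace}
If $X$ and $X'$ are commensurable, then $F=F'$.
\end{proposition}

\begin{proof}
For $k\in\Z$, put
\[
U_k=\begin{pmatrix}1&2a_3\delta k^2&2a_3k\\0&1&0\\0&2\delta k&1\end{pmatrix}\oplus I_{n-2}.
\]
Multiplying out gives $U_kU_l=U_{k+l}$, so $U_k=U^k$ with $U=U_1$. The matrix $U$ has determinant one and sends $(\tau,1,\xi_3)$ to $(\tau+2a_3\xi_3+2a_3\delta,\,1,\,\xi_3+2\delta)$. This adds the same quantity $4a_3(\sqrt m\,\im\xi_3+m)$ to both $2\sqrt m\,\im\tau$ and $a_3|\xi_3|^2$. So $U$ preserves $\langle v,v\rangle$ when $v_2=1$, and hence for all $v$ by homogeneity and continuity. Thus $U\in\SU(H,\OO_F)$. The matrix $V=I+E_{21}$ comes from $\SL_2(\Z)$ and lies in the same group. Since $V^k=I+kE_{21}$,
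\begin{equation}\label{eq:trace}
\tr(V^kU^k)=\tr U_k+k\,(U_k)_{12}=n+1+2a_3k^3\delta.
\end{equation}

Let $T$ realize the commensurability. The elements $\gamma\in\SU(H,\OO_F)$ with $T\gamma T^{-1}\in\C^\times\Gamma'$ form a subgroup of finite index, which contains $U^l$ and $V^l$ for some $l\geq1$. Taking determinants shows that the scalars involved are $(n+1)$st roots of unity. For $k=(n+1)l$, the matrices $TU^kT^{-1}$ and $TV^kT^{-1}$ therefore lie in $\Gamma'$ itself. The trace \eqref{eq:trace} of their product then belongs to $F'$, so $\delta\in F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take all $a_j=1$ and let $m$ run through the squarefree positive integers. For each $m$, Section~\ref{sec:lattice} gives a noncompact Picard modular variety with smooth toroidal compactification. Proposition~\ref{prop:embedding} provides a smooth rational curve satisfying (i) and (ii), and Proposition~\ref{prop:degree} gives (iii). The fields $\Q(i\sqrt m)$ are distinct, so by Proposition~\ref{prop:trace} no two of these varieties are commensurable.
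\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $n=3$ the curves of Theorem~\ref{thm:main} have canonical degree zero, which rules out ampleness.
\end{proof}

\begin{remark}[Every commensurability class occurs]\label{rem:all}
Let $G$ be any Hermitian matrix over $F$ of signature $(1,n)$. Then $v^*Gv$ is an indefinite rational quadratic form in $2n+2\geq5$ variables, so it has a nontrivial rational zero by Meyer's theorem \cite[Chapter~IV, \S3.2]{Ser}. This isotropic vector lies in a hyperbolic plane, which has a basis with Gram matrix $J$. Diagonalizing the orthogonal complement and clearing denominators brings $G$ to the shape \eqref{eq:form}. A change of basis over $F$ replaces the integral special unitary group by a commensurable group. Hence every Picard modular variety of dimension $n\geq2$ is commensurable with one whose compactification contains a curve as in Theorem~\ref{thm:main}.
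\end{remark}

\end{document}
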